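\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Partition Theorems of Gordon and Sills}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Sills' extension
(\emph{Ramanujan J.}, 11 (2006), 403--429) of Gordon's partition theorem
(\emph{Amer. J. Math.}, 83 (1961), 393--399). Gordon's theorem is not
assumed. Reflecting the index of a theta series exposes a finite geometric
sum, and when this step is repeated, the exponents in the successive
geometric sums are the multiplicities of the parts $1,2,3,\dots$ in Gordon's
partitions. Jacobi's triple product identity and the refinement by number
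of parts follow from the same calculation.
\end{abstract}

\section{Introduction}
\subsection{Overview}
In the language of partitions, the Rogers--Ramanujan identities say that,
for $i=1,2$, the partitions of $n$ whose parts differ by at least $2$ and
include fewer than $i$ ones are as numerous as those with no part congruent
to $0$ or $\pm i$ modulo $5$. Gordon~\cite{Gordon} found the corresponding
statement for every odd modulus. Sills was led by a family of Bailey pairs
to the following version with one more parameter~\cite[Theorem 1.2]{Sills}.

\begin{thm}\label{main}
Let $d\geqq 1$ and $1\leqq i\leqq k$ be integers, and write $f_j$ for the
multiplicity of $j$ in a partition. Let $A_{d,k,i}(n)$ count the partitions
of $n$ with no part congruent to $0$ or $\pm di$ modulo $(2k+1)d$. Let
$B_{d,k,i}(n)$ count the partitions of $n$ for which
\[ f_d\leqq i-1 \qquad\text{and}\qquad
   f_{dj}+f_{d(j+1)}\leqq k-1 \quad\text{for all } j\geqq 1. \]
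Then $A_{d,k,i}(n)=B_{d,k,i}(n)$ for every $n\geqq 0$.
\end{thm}

\begin{remark}
Taking $d=1$ gives Gordon's theorem, while $(d,k)=(2,3)$ interprets Rogers'
identities of modulus $14$. The difficulty lies in the case $d=1$. The short
proof in~\cite{Sills} quotes that case, whereas we shall prove it.
\end{remark}

The idea can be seen in the theta series belonging to $k=i=2$. The
expression $(-1)^nq^{5n(n+1)/2}$ changes sign under $n\mapsto -1-n$, so its
sum over $\mathbb Z$ is zero. Reflecting the index and adding this zero
gives
\[ \sum_{n\in\mathbb Z}(-1)^nq^{5n(n+1)/2}\,q^{-2n}
  =\sum_{n\in\mathbb Z}(-1)^nq^{5n(n+1)/2}(1-q^{n+1})(1+q^{n+1}). \]
The two terms of the last factor will account for the partitions with
$f_1=0$ and $f_1=1$. Each of the two resulting series admits the same
treatment with $n\mapsto -2-n$, which produces $f_2$, and so on.

\subsection{Background}
We use the notation $(a;q)_m=\prod_{0\leqq j<m}(1-aq^j)$, allowing
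$m=\infty$, and abbreviate $(a;q)_m(b;q)_m(c;q)_m$ to $(a,b,c;q)_m$. Series
in $q$ are formal unless stated otherwise. The one classical identity that
we use is Jacobi's triple product~\cite[Theorem 2.8]{AndrewsBook},
\begin{equation}\label{jtp}
 \sum_{n\in\mathbb Z}(-1)^np^{n(n-1)/2}z^n=(z,p/z,p;p)_\infty
 \qquad(0<|p|<1,\ z\neq0),
\end{equation}
and Remark~\ref{jtpproof} shows that our argument supplies this as well.

Gordon's own proof is combinatorial. The standard short proof is that of
Andrews~\cite{Andrews66}, \cite[Chapter 7]{AndrewsBook}, who showed that the
generating functions for the partitions satisfy the same $q$-difference
equations as certain two-variable series of Rogers and Selberg. Sills
carries this out for general $d$ in~\cite[\S\S3.1, 4]{Sills}. Bressoud's
easy proof of the Rogers--Ramanujan identities~\cite{Bressoud} extends to
multiple sums, but for $k>2$ a further argument is needed to connect such
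sums with Gordon's partitions.

Closest to the present paper is the ``motivated proof'' of Andrews and
Baxter~\cite{AB}, extended to all $k$ by Lepowsky and Zhu~\cite{LZ}. The plan
of starting from the theta series, iterating a recurrence, and passing to a
limit is theirs. Our series $S_m(i)$ are, up to the factor $(q;q)_\infty$,
bilateral forms of the series in~\cite[Theorem 2.1]{LZ}. Our
recurrence~\eqref{step} is a form of the Rogers--Selberg recurrence, and
\eqref{cong} is a form of their ``Empirical Hypothesis.'' Reflections also
have precedents here. Paule~\cite{Paule} shortened proofs of finite
Rogers--Ramanujan identities by discarding the odd part of a summand, and
Coulson~\cite{Coulson} interpreted the motivated proofs through the affine
Weyl group.

The simplification offered here is in the derivation of the recurrence,
which is the main labor in the earlier arguments. In~\cite{LZ}
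and~\cite{Sills}, one subtracts two one-sided series, regroups the four
resulting pieces in pairs, shifts the index in one pair, and recombines.
The case $i=1$ takes another calculation. The result is then matched with a
recurrence established separately for partitions. Below, one reflection and
one geometric sum give the recurrence for all $i$ at once, in a form whose
iteration lists the partitions. Theorem~\ref{main} therefore needs no second
variable, no separate recurrence for partitions, and no uniqueness argument.

The reflection is carried out in \S\ref{series}. Theorem~\ref{main} and its
refinement by number of parts are deduced in \S\ref{ptn}, and \S\ref{concl}
contains some closing comments.

\section{A Family of Bilateral Series}\label{series}
Fix $k\geqq1$.

\begin{definition}
For $m\geqq1$, $n\in\mathbb Z$, and $1\leqq i\leqq k$, put
\begin{align*}
 w_m(n)&:=(-1)^nq^{kn(n+m)+n(n+1)/2}\prod_{j=1}^{m-1}(1-q^{n+j}),\\
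 S_m(i)&:=\sum_{n\in\mathbb Z}w_m(n)\,q^{-in}.
\end{align*}
\end{definition}

\begin{lem}\label{key}
For $m\geqq1$ and $1\leqq i\leqq k$, the sum $S_m(i)$ is a power series in
$q$, and
\begin{align}
 w_m(-m-n)&=-w_m(n),\label{odd}\\
 S_m(i)&\equiv(q;q)_\infty\pmod{q^m},\label{cong}\\
 S_m(i)&=\sum_{f=0}^{i-1}q^{mf}S_{m+1}(k-f).\label{step}
\end{align}
\end{lem}

\begin{proof}[Proof of \eqref{odd}]
The substitution $n\mapsto-m-n$ fixes $n(n+m)$, multiplies $(-1)^n$ by
$(-1)^m$, adds $\sum_{j=1}^{m-1}(n+j)$ to $n(n+1)/2$, and turns the product
into $\prod_{j=1}^{m-1}(1-q^{-n-j})$. Since
$q^{n+j}(1-q^{-n-j})=-(1-q^{n+j})$, the net factor is
$(-1)^m(-1)^{m-1}=-1$.
\end{proof}

\begin{proof}[Proof of \eqref{cong}]
For $-m<n<0$ we have $w_m(n)=0$. For $n\geqq0$, and hence by \eqref{odd} for
$n\leqq-m$, it is a polynomial divisible by $q^{kn(n+m)}$. In particular,
all sums in this section converge formally. If $n\geqq1$ or $n\leqq-m$,
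then $kn(n+m)-in\geqq m$. So modulo $q^m$ only the term
$w_m(0)=(q;q)_{m-1}\equiv(q;q)_\infty$ remains.
\end{proof}

\begin{proof}[Proof of \eqref{step}]
By \eqref{odd}, we have $\sum_n w_m(n)=0$ and
$S_m(i)=-\sum_n w_m(n)q^{i(n+m)}$. Hence
\[ S_m(i)=\sum_{n\in\mathbb Z}w_m(n)\bigl(1-q^{i(n+m)}\bigr)
  =\sum_{f=0}^{i-1}q^{mf}\sum_{n\in\mathbb Z}w_m(n)(1-q^{n+m})\,q^{fn}. \]
By definition $w_m(n)(1-q^{n+m})=w_{m+1}(n)q^{-kn}$, so the inner sum is
$S_{m+1}(k-f)$.
\end{proof}

\section{Partition Theorems}\label{ptn}

\begin{proof}[Proof of Theorem~\ref{main}]
In \eqref{step} we have $1\leqq k-f\leqq k$, so the formula may be applied
to its own right side. After $m$ applications,
\[ S_1(i)=\sum q^{f_1+2f_2+\dots+mf_m}\,S_{m+1}(k-f_m), \]
where the sum is over nonnegative integers with
\[ f_1<i,\quad f_2<k-f_1,\quad\dots,\quad f_m<k-f_{m-1}. \]
These are exactly the multiplicities of the partitions counted by
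$B_{1,k,i}$ that have no part above $m$. Write
$G(q)=\sum_{n\geqq0}B_{1,k,i}(n)q^n$. By \eqref{cong}, the equation
\begin{equation}\label{theta}
 S_1(i)=(q;q)_\infty\,G(q)
\end{equation}
holds modulo $q^{m+1}$ for every $m$, and so it holds exactly. On the other
hand, replacing $n$ by $-n$ in the definition of $S_1(i)$ and using
\eqref{jtp},
\[ S_1(i)=\sum_{n\in\mathbb Z}(-1)^nq^{(2k+1)n(n-1)/2+in}
   =(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty. \]
A partition counted by $B_{d,k,i}$ consists of one counted by $B_{1,k,i}$,
with every part multiplied by $d$, together with an arbitrary partition
into nonmultiples of $d$. Therefore
\[ \sum_{n\geqq0}B_{d,k,i}(n)q^n
  =\frac{(q^d;q^d)_\infty\,G(q^d)}{(q;q)_\infty}
  =\frac{(q^{di},q^{(2k+1-i)d},q^{(2k+1)d};q^{(2k+1)d})_\infty}
        {(q;q)_\infty}. \]
The classes $0$, $di$, $-di$ are distinct modulo $(2k+1)d$, so the last
expression is $\sum_{n\geqq0}A_{d,k,i}(n)q^n$.
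\end{proof}

\begin{remark}\label{jtpproof}
Equation \eqref{theta} was obtained without \eqref{jtp}, and in fact implies
it. The function $P(z)=(z,p/z,p;p)_\infty$ is holomorphic for $z\neq0$ and
satisfies $P(z)=-zP(pz)$. Comparing Laurent coefficients shows that $P(z)$
is the left side of \eqref{jtp} times a factor $c$ independent of $z$.
Choose $q$ with $q^3=p$ and set $z=q$, so that $P(z)=(q;q)_\infty\neq0$. The
left side of \eqref{jtp} is then $S_1(1)$ for $k=1$. In that case $G(q)=1$,
so \eqref{theta} gives $c=1$. The observation that \eqref{jtp} follows from
this special case, Euler's pentagonal number theorem, may be found in Wei
and Gong~\cite{WG}.
\end{remark}

Sills also determines the generating function that records the number of
parts~\cite[\S4]{Sills}. It too can be read from Lemma~\ref{key}.

\begin{definition}
Let $\mathcal B_{d,k,i}(a,q)$ be the series in which the coefficient of
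$a^rq^n$ is the number of partitions counted by $B_{d,k,i}(n)$ that have
$r$ parts.
\end{definition}

\begin{cor}
For $d\geqq1$ and $1\leqq i\leqq k$, the series $\mathcal B_{d,k,i}(a,q)$
equals
\[ \frac1{(aq;q)_\infty}\sum_{n\geqq0}
  (-1)^na^{kn}q^{(2k+1)dn(n+1)/2-din}\bigl(1-a^iq^{(2n+1)di}\bigr)
  \frac{(aq^d;q^d)_n}{(q^d;q^d)_n}. \]
\end{cor}

\begin{proof}
Call the displayed series $Q_{d,k,i}(a,q)$. Both series arise from their
$d=1$ cases on replacing $q$ by $q^d$ and multiplying by
$(aq^d;q^d)_\infty/(aq;q)_\infty$, so we may take $d=1$.

Starting the iteration of \eqref{step} at $S_m(i)$ instead of $S_1(i)$
raises every part by $m-1$. Thus, as in \eqref{theta},
\[ S_m(i)=(q;q)_\infty\,\mathcal B_{1,k,i}(q^{m-1},q). \]
Pairing the terms $n$ and $-m-n$ in the definition of $S_m(i)$ gives instead
\[ S_m(i)=\sum_{n\geqq0}w_m(n)q^{-in}\bigl(1-q^{i(2n+m)}\bigr)
   =(q;q)_\infty\,Q_{1,k,i}(q^{m-1},q), \]
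because $(q^{n+1};q)_{m-1}=(q;q)_{m-1}(q^m;q)_n/(q;q)_n$. Hence the power
series $\mathcal B_{1,k,i}-Q_{1,k,i}=\sum_{r\geqq0}c_r(q)a^r$ vanishes at
$a=q^M$ for every $M\geqq1$. A first nonzero coefficient $c_r(q)$ would then
be divisible by every $q^M$, which is impossible.
\end{proof}

\section{Conclusion}\label{concl}
The weights $w_m(n)$ need not be guessed. The first is the summand of the
theta series. The geometric sum then supplies the factor $1-q^{n+m}$, and
the factor $q^{kn}$ is what makes the result odd under the next reflection.
Compensating for $q^{kn}$ changes the bound $i$ into $k-f$, and this is the
source of Gordon's condition $f_m+f_{m+1}<k$.

We have dealt with the partition theorem of~\cite{Sills} and its refinement.
The double sum identities in that paper are separate results, which are
neither used nor reproved here. It would be interesting to know whether
reflections lead to those sums directly. One might also try the method on
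the motivated proof of the Andrews--Bressoud identities for even
moduli~\cite{KLRS}, where similar one-sided series occur.

\end{document}
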